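# Zero-Forcing Network MIMO at Finite Size: Pathloss-Free Error Bounds, Optimal Precoding and the Limits of User Selection

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study linear zero-forcing beamforming from a cluster of cooperating base stations. Huh, Tulino and Caire found the large-system limits of the zero-forcing gains and of the group-averaged per-base station powers, for a fixed pathloss profile and randomly selected users. We replace these limits with finite-size bounds. For Gaussian channels with arbitrary per-user covariances, every gain lies between two deterministic values, with a failure probability that depends only on the number of users and an effective rank. If each base station has at least $N$ antennas, the error amounts to changing the antenna counts by a fraction $N^{-1/2}$, up to logarithms. This order is optimal, and it holds for every pathloss profile, with no dependence on the dynamic range. We derive the power that each individual beam draws from each base station, which proves two conjectures of those authors. We then obtain explicit descriptions of the SNR and throughput regions under per-base station power constraints, optimized over all zero-forcing precoders and all channel-dependent user selections. User selection gives no asymptotic gain unless the number of candidates is exponential in $N$.

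## I. INTRODUCTION

In network MIMO, several base stations (BSs) serve their users as one distributed transmitter, each under its own power constraint. Linear zero-forcing beamforming (LZFB) is the standard low-complexity precoder for such a cluster. It is hard to analyze because the channel matrix is far from i.i.d.: the gains from different BSs to one user may differ by many orders of magnitude.

Huh, Tulino and Caire [1] treated a fixed number of BSs and of co-located user groups, with antennas and users growing in proportion. Their Theorem 1 gives the limit of the LZFB gains. Their Theorem 2 gives the limiting power that a whole group draws from each BS. They conjectured that every individual beam obeys the corresponding limit, and that equal power within a group is asymptotically optimal. Their analysis assumes that users are selected at random and that the precoder is the Moore-Penrose pseudo-inverse. The resulting optimization is non-convex, and they approach it greedily.

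This paper strengthens both theorems and removes both assumptions. Specifically: 1) We bound all the gains from both sides at finite size, for arbitrary channel covariances, with an error exponent that is optimal up to a logarithm (Theorem 1). 2) We determine the per-BS power of each beam with an explicit error, and prove the two conjectures (Theorem 2 and Corollary 3). 3) We describe the SNR region of *all* zero-forcing precoders under per-BS constraints by one explicit inequality per user (Theorem 3). 4) We find the limiting throughput region under arbitrary user selection (Theorem 4). For the symmetric systems of [1], fairness scheduling becomes a convex program.

Much has been proved since [1]. Wagner *et al.* [2] obtained deterministic equivalents for per-user covariances of bounded norm. For zero-forcing they assumed that the smallest eigenvalue of the Gram matrix stays away from zero, which was later established under conditions on the covariances [3], [4]. The recent analysis in [5] includes line-of-sight components, but requires each covariance to have more non-negligible eigenvalues than there are users. This fails in a large network where each user hears only a few BSs. These results are asymptotic. The local law of Alt, Erdős and Krüger [6] gives an error $N^{-1/2+o(1)}$ for the entries of the inverse Gram matrix, provided that all variances are comparable. For a fixed profile, convergence of the individual beam powers could be extracted from such resolvent estimates. What Theorems 1 and 2 add is uniformity over profiles.

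Multiplicative bounds governed by an effective rank were proved by Cheng and Montanari [7] for identically distributed vectors. The inequalities of [8] cover every Gaussian matrix, but they are additive and, in our setting, locate the spectrum to order $N^{-1/4}$ up to logarithms (see [9] for recent refinements). The min-max theorem of [10] allows a block structure, but concerns real matrices and loses a factor exponential in the number of blocks. Several of these works allow non-Gaussian entries or nonzero means, which we do not.

Optimal zero-forcing under per-BS constraints is computed numerically for a given channel in [11], [12], and we use the same Lagrange duality. Large-system optimal precoders are known for coordinated beamforming [13] and for joint transmission under a sum-power criterion [14]. That user selection should lose its value in large systems was argued in [1] from simulations and from [15], [16]. To our knowledge, no converse covering all selection rules was available. Our main proof uses the method of characteristics along a matrix Brownian motion, as in [17]. The new ingredient is a choice of perturbed characteristics along which large powers of the resolvent entries are supermartingales, so that no stability estimate for the fixed-point equation is needed.

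Section II sets up the model. Section III presents the bounds on gains and beam powers. Section IV treats optimal precoding and user selection, and Section V concludes. The longer proofs are in the appendices.

## II. FINITE DIMENSIONAL SYSTEM

### A. System Setup

A cluster with $M$ antennas serves $K$ single-antenna users over the channel

$$\mathbf y=\mathbf H^{\mathsf H}\mathbf x+\mathbf n,\qquad \mathbf n\sim\mathcal{CN}(\mathbf 0,\mathbf I). \tag{1}$$

The transmitter knows $\mathbf H$, whose columns $\mathbf h_k\sim\mathcal{CN}(\mathbf 0,\mathbf C_k)$ are independent. As in [1], interference from other clusters is absorbed in the noise normalization. We use three nested models.

- In the *general model*, the $\mathbf C_k$ are arbitrary nonzero positive semidefinite matrices.
- In the *pathloss model*, BS $m=1,\dots,B$ has $N_m$ antennas and power limit $P_m>0$, and $\mathbf C_k=\mathrm{diag}(g_{1k}\mathbf I_{N_1},\dots,g_{Bk}\mathbf I_{N_B})$ with arbitrary $g_{mk}>0$. We write $N_{\min}=\min_mN_m$, and $\boldsymbol\Phi_m$ for the projection onto the antennas of BS $m$.
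- In the *group model* of [1], $N_m=\gamma N$, and the users form $A$ groups with common gains in each group. The parameters $A$, $B$, $\gamma$, the gains and the power limits are fixed as $N\to\infty$.

Logarithms are natural unless a base is shown, and vector inequalities are componentwise.

### B. Zero-Forcing under Per-BS Power Constraints

The LZFB gain of user $k$ is

$$\Lambda_k=\min\{\|\mathbf H\mathbf z\|^2: z_k=1\}. \tag{2}$$

When $\mathbf H$ has full column rank, $1/\Lambda_k=[(\mathbf H^{\mathsf H}\mathbf H)^{-1}]_{kk}=\|\mathbf x_k\|^2$, where $\mathbf x_k=\mathbf H(\mathbf H^{\mathsf H}\mathbf H)^{-1}\mathbf e_k$ is the pseudo-inverse beam.

Consider now the pathloss model with $K\le M$, where $\mathbf H$ has full column rank almost surely. Beam $k$ draws the fraction $\vartheta_{mk}=\|\boldsymbol\Phi_m\mathbf x_k\|^2/\|\mathbf x_k\|^2$ of its power from BS $m$. For power prices $\boldsymbol\lambda>\mathbf 0$, define

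$$\frac1{\Lambda_k(\boldsymbol\lambda)}=\min\Big\{\sum_m\lambda_m\|\boldsymbol\Phi_m\mathbf x\|^2:\mathbf H^{\mathsf H}\mathbf x=\mathbf e_k\Big\}. \tag{3}$$

Thus $\Lambda_k(\boldsymbol\lambda)$ is the gain (2) of the channel with pathloss coefficients $g_{mk}/\lambda_m$.

The *SNR region* $\mathcal S(\mathbf H)$ consists of the vectors $\mathbf s\ge\mathbf 0$ for which some precoder $\mathbf V$ satisfies $\mathbf H^{\mathsf H}\mathbf V=\mathrm{diag}(\sqrt{s_k})$ and $\|\boldsymbol\Phi_m\mathbf V\|_F^2\le P_m$ for all $m$. For given $\mathbf s$, the power limits that suffice form a closed, convex, upward closed subset of $\mathbb R_+^B$. A point outside such a set is strictly separated from it by a nonnegative vector, and hence, after a small perturbation, by a positive one. Therefore

$$\mathbf s\in\mathcal S(\mathbf H)\iff\sum_k\frac{s_k}{\Lambda_k(\boldsymbol\lambda)}\le\boldsymbol\lambda^{\mathsf T}\mathbf P\quad\text{for all }\boldsymbol\lambda>\mathbf 0. \tag{4}$$

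## III. FINITE-SIZE BOUNDS AND LARGE SYSTEM LIMIT

### A. Channel Gains

Given positive numbers $L_1,\dots,L_K$, define

$$\mathbf T=\Big(\mathbf I+\sum_k\frac{\mathbf C_k}{L_k}\Big)^{-1},\qquad r=\min_k\frac{L_k}{\|\mathbf T^{1/2}\mathbf C_k\mathbf T^{1/2}\|}. \tag{5}$$

The usual deterministic equivalent solves $L_k=\mathrm{tr}(\mathbf C_k\mathbf T)$. In that case $r$ is the smallest effective rank (trace divided by norm) of the matrices $\mathbf T^{1/2}\mathbf C_k\mathbf T^{1/2}$. For $0<\epsilon\le1/2$, put

$$\delta(\epsilon,r)=3K\exp\Big(-\frac{\epsilon^2r}{128\log(e/\epsilon)}\Big). \tag{6}$$

*Theorem 1:* In the general model, let $L_1,\dots,L_K>0$ and $0<\epsilon\le1/2$.

(a) If $L_k\le(1-\epsilon)\,\mathrm{tr}(\mathbf C_k\mathbf T)$ for all $k$, then with probability at least $1-\delta(\epsilon,r)$ we have $\Lambda_k\ge L_k$ for all $k$.

(b) If $L_k\ge(1+\epsilon)\,\mathrm{tr}(\mathbf C_k\mathbf T)$ for all $k$, then with probability at least $1-\delta(\epsilon,r)$ we have $\Lambda_k\le L_k$ for all $k$.

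*Proof:* See Appendix A. ∎

The theorem assumes nothing about norms, condition numbers or the ratio $K/M$. This is possible because the error is placed in the equation rather than in its solution. A relative error bound follows whenever the system is not close to full load.

*Corollary 1:* Suppose that $L_k=\mathrm{tr}(\mathbf C_k\mathbf T)$ for all $k$, that $\mathbf T\succeq\eta\mathbf I$, and that $0<\epsilon\le\eta/2$. Then $\max_k|\Lambda_k/L_k-1|\le\epsilon/\eta$ with probability at least $1-2\delta(\epsilon,r/2)$.

*Proof:* Multiplying every $L_k$ by $x>0$ preserves the eigenvectors of $\mathbf T$ and changes an eigenvalue $\tau\in[\eta,1]$ into $x\tau/(1+(x-1)\tau)$. For $x=1-\epsilon/\eta$, this lies between $x\tau/(1-\epsilon)$ and $\tau$, so part (a) applies with $r$ reduced by at most one half. For $x=1+\epsilon/\eta$, it is at most $x\tau/(1+\epsilon)$, so part (b) applies with $r$ not reduced. ∎

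In the pathloss model, $r$ is automatically large. For $c>0$ and $\boldsymbol\lambda>\mathbf 0$, consider the following equations in $\mathbf t>\mathbf 0$:

$$\lambda_mt_m+\sum_k\pi_{mk}=cN_m,\qquad\text{where}\quad\pi_{mk}=\frac{g_{mk}t_m}{L_k},\quad L_k=\sum_\ell g_{\ell k}t_\ell. \tag{7}$$

Let $\boldsymbol\Pi=[\pi_{mk}]$, whose columns sum to one, and let

$$\mathbf J=\mathrm{diag}(cN_1,\dots,cN_B)-\boldsymbol\Pi\boldsymbol\Pi^{\mathsf T}. \tag{8}$$

*Lemma 1:* If $K<cM$, then (7) has a unique solution $\mathbf t$, which is smooth in $\boldsymbol\lambda$, and $\mathbf J^{-1}$ exists and is entrywise nonnegative. If $\mathbf t'>\mathbf 0$ satisfies (7) with "$\le cN_m$" in place of "$=cN_m$", then $\mathbf t'\le\mathbf t$.

*Proof:* See Appendix B. ∎

Write $L_k^c(\boldsymbol\lambda)$ for the resulting $L_k$. Like $\Lambda_k(\boldsymbol\lambda)$, it is homogeneous of degree $-1$ in $\boldsymbol\lambda$ and, by the lemma, nonincreasing. Put

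$$\delta_\epsilon=6K\exp\Big(-\frac{\epsilon^2N_{\min}}{256\log(e/\epsilon)}\Big). \tag{9}$$

*Corollary 2:* In the pathloss model, fix $\boldsymbol\lambda>\mathbf 0$ and $0<\epsilon\le1/2$. If $K<(1-\epsilon)M$, then with probability at least $1-\delta_\epsilon$,

$$L_k^{1-\epsilon}(\boldsymbol\lambda)\le\Lambda_k(\boldsymbol\lambda)\le L_k^{1+\epsilon}(\boldsymbol\lambda)\quad\text{for all }k. \tag{10}$$

If $K<M$, the solution for $c=1$ satisfies $\lambda_mt_m\ge\eta N_m$ for all $m$, and $\epsilon\le\eta/2$, then with probability at least $1-\delta_\epsilon$,

$$\max_k|\Lambda_k(\boldsymbol\lambda)/L_k^1(\boldsymbol\lambda)-1|\le\epsilon/\eta. \tag{11}$$

*Proof:* Take the coefficients $g_{mk}/\lambda_m$ and $L_k=L^c_k(\boldsymbol\lambda)$. By (7), the $m$-th block of $\mathbf T$ is $\lambda_mt_m/(cN_m)$ times the identity. Hence $L_k=c\,\mathrm{tr}(\mathbf C_k\mathbf T)$ and

$$\|\mathbf T^{1/2}\mathbf C_k\mathbf T^{1/2}\|=\max_m\frac{g_{mk}t_m}{cN_m}\le\frac{L_k}{cN_{\min}}.$$

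So $r\ge cN_{\min}$, and Theorem 1 and Corollary 1 apply. ∎

Thus the true gains lie between the predictions for $(1-\epsilon)N_m$ and $(1+\epsilon)N_m$ antennas, with $\epsilon$ of order $\sqrt{\log K\,\log N_{\min}/N_{\min}}$. The failure probability involves neither the pathloss coefficients nor the number of BSs. For $c=1$ and $\boldsymbol\lambda=\mathbf 1$, (7) is the fixed-point equation of [1] in the variables $\eta_m=t_m/N_m$. Hence (11) contains [1, Theorem 1], where the gains are divided by $N$.

*Remark 1:* For $\mathbf C_k=\mathbf I$, the gain $\Lambda_k$ is Gamma distributed with shape $M-K+1$, and $L_k^{1\pm\epsilon}=(1\pm\epsilon)M-K$. With $K=M/2$, the upper bound in (10) therefore fails with probability at least $e^{-O(1+\epsilon^2M)}$. The exponents in (6) and (9) are thus optimal apart from the factor $\log(e/\epsilon)$ and the constants, which we have not optimized. ◇

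### B. Per-BS Power Coefficients

Let $\mathbf t$, $\boldsymbol\Pi$ and $\mathbf J$ correspond to $c=1$ and $\boldsymbol\lambda=\mathbf 1$, and define

$$\bar\vartheta_{mk}=t_m\,[\mathbf J^{-1}\boldsymbol\Pi]_{mk}. \tag{12}$$

*Theorem 2:* In the pathloss model, let $K<M$, $\eta=\min_mt_m/N_m$ and $0<\epsilon\le\eta/8$. With probability at least $1-B\delta_\epsilon/\epsilon$,

$$\max_{m,k}|\vartheta_{mk}-\bar\vartheta_{mk}|\le48\,\frac\epsilon\eta\log_2\frac\eta\epsilon. \tag{13}$$

*Proof:* See Appendix B. ∎

Summing over a group recovers the limit in [1, Theorem 2], now through a $B\times B$ linear system. We also obtain the two conjectures of [1, Sec. III-A].

*Corollary 3:* In the group model, let $\mu_kN$ users of group $k$ be active, with fixed $\mu_k>0$ and $\sum_k\mu_k<\gamma B$. Let $\theta_{m,k}$ be the limit in [1, Theorem 2]. Almost surely:

(i) Uniformly over the users $j$ of group $k$, $\vartheta_{mj}=\theta_{m,k}/\mu_k+O(N^{-1/2}\log^2N)$.

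(ii) With pseudo-inverse beams and per-BS constraints, any power allocation can be replaced by one that is constant in each group and retains a fraction $1-o(1)$ of every group's sum rate.

*Proof:* Here $\eta$ and $\bar\vartheta_{mj}$ do not depend on $N$, and $\bar\vartheta_{mj}$ is constant in each group. Take $\epsilon=CN^{-1/2}\log N$ with $C$ large in (11) and (13), and apply the Borel-Cantelli lemma. Since $\theta_{m,k}$ is the limit of $N^{-1}\sum_j\vartheta_{mj}$ over the group, (i) follows.

For (ii), replace each power by its group average. The powers sum to at most $\sum_mP_m$, so by (i) each BS power changes by $o(1)$. Scaling by $1-o(1)$ restores feasibility. The gains in a group agree up to a factor $1+o(1)$, and concavity of the logarithm finishes the proof. ∎

The first conjecture is printed in [1] without the divisor $\mu_k$. The divisor is necessary, since $\sum_m\vartheta_{mj}=1$ while $\sum_m\theta_{m,k}=\mu_k$.

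*Example 1:* The two-cell example of [1] has $\gamma=4$, gain pairs $(1.5,0.2)$, $(1.3,0.3)$, $(1,0.3)$, $(1,0.5)$ and their mirror images, and active fractions $0.5,0.5,0.75,1$. Formula (12) reduces to $\bar\vartheta_{mk}\approx\frac12+0.393(\pi_{mk}-\frac12)$. Multiplying by $\mu_k$ gives $0.325$, $0.311$, $0.454$, $0.565$ for the stronger BS, in agreement with [1, Table I]. ∎

## IV. OPTIMAL PRECODING AND USER SELECTION

### A. SNR Region

We now allow every zero-forcing precoder. Let $\bar{\mathcal S}^c$ be the set of $\mathbf s\ge\mathbf 0$ for which there exist $w_{mk}\ge0$ such that, for all $k$ and $m$,

$$s_k\le\Big(\sum_m\sqrt{cN_mg_{mk}w_{mk}}\Big)^2-\sum_mg_{mk}p_m,\qquad p_m=\sum_kw_{mk}\le P_m. \tag{14}$$

This set is convex, and its definition involves no fixed-point equation. The first term in (14) has the form of a coherent combining gain, and the second is the power user $k$ would receive from isotropic transmission. The $w_{mk}$ are auxiliary variables, not the powers of the individual beams.

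*Theorem 3:* In the pathloss model, let $0<\epsilon\le1/2$ and $K<(1-\epsilon)M$. With probability at least $1-(6/\epsilon)^B\delta_\epsilon$,

$$(1+\epsilon)^{-1}\,\bar{\mathcal S}^{1-\epsilon}\subseteq\mathcal S(\mathbf H)\subseteq(1+\epsilon)\,\bar{\mathcal S}^{1+\epsilon}. \tag{15}$$

*Proof:* See Appendix C. ∎

The probability bound is again free of the pathloss coefficients and power limits. For fixed $\epsilon$, it tends to one whenever $B+\log K=o(N_{\min})$.

### B. Throughput Region

Consider the group model with $n$ candidate users in each group. In this subsection $k$ indexes groups and $j$ indexes users. A *policy* observes all $An$ channels and chooses, possibly at random, a user set $S$ and an SNR vector $\mathbf s\in\mathcal S(\mathbf H_S)$. Let $S_k$ be the part of $S$ in group $k$. The throughput of that group is

$$\frac1N\,\mathbb E\sum_{j\in S_k}\log(1+s_j).$$

Let $\mathcal R_N$ be the set of nonnegative vectors dominated by the throughput vector of some policy.

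Suppose that $n/N\to\nu\in(0,\infty]$; the setting of [1] is $\nu=1$. For $\mathbf p\in\mathbb R_+^B$, put $I_k(\mathbf p)=\sum_mg_{mk}p_m$. Let $\mathcal R(\mathbf p)$ be the set of $\mathbf R\ge\mathbf 0$ for which there are nonnegative reals $\mu_k\le\nu$, $u_k$ and $v_{mk}$ with

$$R_k\le\mu_k\log\Big(1+\frac{u_k}{\mu_k}\Big),\qquad u_k+\mu_kI_k(\mathbf p)\le\gamma\Big(\sum_m\sqrt{g_{mk}v_{mk}}\Big)^2,\qquad\sum_kv_{mk}\le p_m. \tag{16}$$

The first bound is read as zero when $\mu_k=0$. These constraints are jointly convex in all variables other than $\mathbf p$, *including the user fractions*.

For $\mathbf p\ne\mathbf 0$, the Cauchy-Schwarz inequality bounds the squared sum in (16) by $I_k(\mathbf p)\sum_{m:p_m>0}v_{mk}/p_m$. Consequently

$$\sum_k\Big(\mu_k+\frac{u_k}{I_k(\mathbf p)}\Big)\le\gamma B. \tag{17}$$

Since also $\mathcal R(\mathbf 0)=\{\mathbf 0\}$, the region

$$\mathcal R^\star=\mathrm{conv}\bigcup_{\mathbf 0\le\mathbf p\le\mathbf P}\mathcal R(\mathbf p)$$

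is compact.

*Theorem 4:* If $\log n=o(N)$, then $\mathcal R_N\to\mathcal R^\star$ in Hausdorff distance. Every point of $\mathcal R^\star$ is approached by policies that select the users without observing the fading.

*Proof:* See Appendix D. ∎

Hence the random pre-selection advocated in [1] is asymptotically optimal for every continuous network utility, once the fractions and the precoder are optimized. Even exhaustive search over user sets gains nothing in the limit.

*Remark 2:* The condition on $n$ is sharp. Suppose $n\ge e^{aN}$ with $a>0$, and let $\mathbf z_j=\mathbf C_j^{-1/2}\mathbf h_j$. By Cramér's theorem there is $b>0$ such that, with probability tending to one, each group has $M$ users with $\|\mathbf z_j\|^2\ge(1+2b)M$. Select among these users by norm alone, so that their directions remain independent and uniform. Replacing their norms by fresh ones produces a Gaussian channel, and with probability tending to one all fresh squared norms are at most $(1+b)M$. A precoder for that channel is zero-forcing for the true one, with all SNRs multiplied by at least $(1+2b)/(1+b)$. The limiting sum throughput therefore strictly exceeds its maximum over $\mathcal R^\star$. ◇

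*1) Symmetric Systems:* As in [1], suppose that $P_m=P$ for all $m$, and that the groups split into classes of $B$ groups whose gains form circulant $B\times B$ blocks. Write $I_k=P\sum_mg_{mk}$.

*Corollary 4:* Let the utility be continuous, concave and invariant under permutations within classes. Its maximum over $\mathcal R^\star$ equals its maximum over the convex set defined by

$$0\le R_k\le\mu_k\log\Big(1+\frac{u_k}{\mu_k}\Big),\qquad\sum_k\Big(\mu_k+\frac{u_k}{I_k}\Big)\le\gamma B,\qquad0\le\mu_k\le\nu,\quad u_k\ge0. \tag{18}$$

It is attained at full BS power, without time-sharing.

*Proof:* By (17), the region (18) contains every $\mathcal R(\mathbf p)$, and hence $\mathcal R^\star$. Averaging a maximizer of (18) over permutations within classes gives one that is constant on classes. For this maximizer set

$$v_{mk}=\frac{g_{mk}P^2(u_k+\mu_kI_k)}{\gamma I_k^2}.$$

The middle constraint of (16) holds with equality at $\mathbf p=\mathbf P$. By symmetry, $\sum_kv_{mk}$ does not depend on $m$, and by (18) the sum of these $B$ numbers is at most $BP$. So the maximizer lies in $\mathcal R(\mathbf P)$. ∎

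The constraint in (18) has the effective-bandwidth form familiar from [18]. On symmetric allocations, (18) is a reparametrization of the non-convex problem [1, eq. (38)].

*Example 2:* For the gains of Example 1, with $P=15$ dB, $\nu=1$ and the sum-rate utility, the KKT conditions of (18) give the fractions $1,1,0,0.76$. Their sum, $2.76$, is the load found in [1] by exhaustive search. ∎

## V. CONCLUSIONS

The large-system description of LZFB is accurate for every pathloss profile as soon as each BS has many antennas, provided that the error is measured as a change in the antenna counts. This uniformity allows the precoder to be optimized inside the analysis, and leads to the regions (14) and (16). We have not removed the logarithm in (6), and our constants are too large to certify small systems. For asymmetric clusters, the search over the $B$ powers in $\mathcal R^\star$ remains non-convex in general. Channel estimation errors, which [1] also studies, are not treated here.

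## Appendix A
### Proof of Theorem 1

*1) Normalization:* For $\mathbf D\succ0$ and $\rho\ge0$, let

$$\Gamma_k(\mathbf H,\mathbf D,\rho)=\min_{z_k=1}\big\{\mathbf z^{\mathsf H}\mathbf H^{\mathsf H}\mathbf D^{-1}\mathbf H\mathbf z+\rho\|\mathbf z\|^2\big\}.$$

This function is nonincreasing in $\mathbf D$ and nondecreasing in $\rho$. As an infimum of continuous functions, it is upper semicontinuous. Let $\tilde{\mathbf H}$ have columns $\mathbf T^{1/2}\mathbf h_k/\sqrt{L_k}$, with covariances $\tilde{\mathbf C}_k$. By (5),

$$\sum_k\tilde{\mathbf C}_k=\mathbf I-\mathbf T,\qquad\|\tilde{\mathbf C}_k\|\le\frac1r,\qquad\Gamma_k(\tilde{\mathbf H},\mathbf T,0)=\frac{\Lambda_k}{L_k}. \tag{19}$$

The hypotheses read $\mathrm{tr}\,\tilde{\mathbf C}_k\ge1/(1-\epsilon)$ in part (a) and $\mathrm{tr}\,\tilde{\mathbf C}_k\le1/(1+\epsilon)$ in part (b). Set

$$\kappa=\frac{\epsilon}{16\log(e/\epsilon)},\qquad\omega=e^{\epsilon/8},\qquad\xi=\kappa r-1.$$

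Since $1+1/\kappa\le17/\epsilon^2\le(e/\epsilon)^3$, we have

$$\kappa\le\frac\epsilon{16},\qquad\kappa\log\Big(1+\frac1\kappa\Big)\le\frac{3\epsilon}{16},\qquad2K\omega^{-\xi}\le\delta(\epsilon,r). \tag{20}$$

We may assume $\xi>0$, since otherwise $\delta(\epsilon,r)>1$.

*2) The flow:* Let $\tilde{\mathbf H}_\tau$, $0\le\tau\le1$, have as columns independent circularly symmetric Brownian motions with covariances $\tau\tilde{\mathbf C}_k$, and $\tilde{\mathbf H}_1=\tilde{\mathbf H}$. Let $\mathbf D(\tau)\succ0$ and $\rho(\tau)>0$ be smooth deterministic paths. Define $\mathbf Q$, $\mathbf X$, $\mathbf G$ by

$$\mathbf M=\begin{bmatrix}\mathbf D&\tilde{\mathbf H}_\tau\\\tilde{\mathbf H}_\tau^{\mathsf H}&-\rho\mathbf I\end{bmatrix},\qquad\mathbf M^{-1}=\begin{bmatrix}\mathbf Q&\mathbf X\\\mathbf X^{\mathsf H}&-\mathbf G\end{bmatrix}.$$

Explicitly,

$$\mathbf G=(\rho\mathbf I+\tilde{\mathbf H}_\tau^{\mathsf H}\mathbf D^{-1}\tilde{\mathbf H}_\tau)^{-1},\qquad\mathbf Q=(\mathbf D+\rho^{-1}\tilde{\mathbf H}_\tau\tilde{\mathbf H}_\tau^{\mathsf H})^{-1},\qquad\mathbf X=\mathbf D^{-1}\tilde{\mathbf H}_\tau\mathbf G=\rho^{-1}\mathbf Q\tilde{\mathbf H}_\tau.$$

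It follows that $1/G_{kk}=\Gamma_k(\tilde{\mathbf H}_\tau,\mathbf D,\rho)$ and that

$$\mathbf G=\mathbf X^{\mathsf H}\mathbf D\mathbf X+\rho\mathbf G^2,\qquad\mathbf Q=\mathbf Q\mathbf D\mathbf Q+\rho\mathbf X\mathbf X^{\mathsf H}. \tag{21}$$

Put $q_k=\mathrm{tr}(\tilde{\mathbf C}_k\mathbf Q)>0$ and

$$\mathbf U_1=-\dot{\mathbf D}-\sum_kG_{kk}\tilde{\mathbf C}_k,\qquad\mathbf U_2=\dot\rho\,\mathbf I+\mathrm{diag}(q_1,\dots,q_K).$$

Itô's formula gives $d\mathbf M^{-1}=-\mathbf M^{-1}d\mathbf M\,\mathbf M^{-1}+\mathbf M^{-1}d\mathbf M\,\mathbf M^{-1}d\mathbf M\,\mathbf M^{-1}$. We have

$$d\tilde{\mathbf H}\,\mathbf G\,d\tilde{\mathbf H}^{\mathsf H}=\sum_kG_{kk}\tilde{\mathbf C}_k\,d\tau,\qquad d\tilde{\mathbf H}^{\mathsf H}\mathbf Q\,d\tilde{\mathbf H}=\mathrm{diag}(q_k)\,d\tau,$$

while $d\tilde{\mathbf H}\,\mathbf X^{\mathsf H}d\tilde{\mathbf H}=0$ by circular symmetry. Therefore

$$\begin{aligned}d\mathbf Q&=(\mathbf Q\mathbf U_1\mathbf Q+\mathbf X\mathbf U_2\mathbf X^{\mathsf H})\,d\tau-\mathbf Q\,d\tilde{\mathbf H}\,\mathbf X^{\mathsf H}-\mathbf X\,d\tilde{\mathbf H}^{\mathsf H}\mathbf Q,\\d\mathbf G&=-(\mathbf X^{\mathsf H}\mathbf U_1\mathbf X+\mathbf G\mathbf U_2\mathbf G)\,d\tau-\mathbf X^{\mathsf H}d\tilde{\mathbf H}\,\mathbf G-\mathbf G\,d\tilde{\mathbf H}^{\mathsf H}\mathbf X.\end{aligned} \tag{22}$$

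*Lemma 2:* Let $a=a(\tau)>0$.

(a) At times when $\mathbf D\succeq a\mathbf I$, $\mathbf U_1\succeq0$ and $\mathbf U_2\succeq(\kappa/a)\mathbf I$, the processes $G_{kk}^{\xi}$ and $q_k^{-\xi}$ have nonpositive drift.

(b) At times when $\rho\ge a$, $\mathbf U_1\preceq-(\kappa/a)\mathbf I$ and $\mathbf U_2\preceq0$, the processes $G_{kk}^{-\xi}$ and $q_k^{\xi}$ have nonpositive drift.

*Proof:* For $f=G_{kk}$, let $(\mathbf Y_1,\mathbf Y_2,\sigma)=(\mathbf X\mathbf e_k,\mathbf G\mathbf e_k,-1)$. For $f=q_k$, let $(\mathbf Y_1,\mathbf Y_2,\sigma)=(\mathbf Q\tilde{\mathbf C}_k^{1/2},\mathbf X^{\mathsf H}\tilde{\mathbf C}_k^{1/2},+1)$. In both cases (21) and (22) give

$$f=\mathrm{tr}(\mathbf Y_1^{\mathsf H}\mathbf D\mathbf Y_1)+\rho\|\mathbf Y_2\|_F^2,\qquad df=\sigma E\,d\tau-2\,\mathrm{Re}\,\mathrm{tr}(\mathbf Y_1^{\mathsf H}d\tilde{\mathbf H}\,\mathbf Y_2),$$

where $E=\mathrm{tr}(\mathbf Y_1^{\mathsf H}\mathbf U_1\mathbf Y_1)+\mathrm{tr}(\mathbf Y_2^{\mathsf H}\mathbf U_2\mathbf Y_2)$. By (19), the quadratic variation of $f$ has rate

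$$2\sum_j\|\tilde{\mathbf C}_j^{1/2}\mathbf Y_1\mathbf Y_2^{\mathsf H}\mathbf e_j\|^2\le\frac2r\|\mathbf Y_1\|_F^2\|\mathbf Y_2\|_F^2.$$

Since $(\xi+1)/r=\kappa$, the drift of $f^{\pm\xi}$ is at most

$$\xi f^{\pm\xi-1}\Big(\pm\sigma E+\kappa\,\frac{\|\mathbf Y_1\|_F^2\|\mathbf Y_2\|_F^2}{f}\Big). \tag{23}$$

In case (a) we have $\pm\sigma=-1$, $E\ge(\kappa/a)\|\mathbf Y_2\|_F^2$ and $f\ge a\|\mathbf Y_1\|_F^2$. In case (b) we have $\pm\sigma=+1$, $E\le-(\kappa/a)\|\mathbf Y_1\|_F^2$ and $f\ge a\|\mathbf Y_2\|_F^2$. Either way (23) is nonpositive. ∎

In each part below, we stop the flow as soon as one of the $2K$ processes in the corresponding part of Lemma 2 reaches $\omega^\xi$ times its initial value. We will check the conditions of the lemma up to that time. The stopped processes are then nonnegative supermartingales. By Ville's maximal inequality and (20), stopping occurs with probability at most $2K\omega^{-\xi}\le\delta(\epsilon,r)$.

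*3) Part (a):* Let $a(\tau)=1+\kappa-\tau$ and $b=\omega+\kappa\log(1+1/\kappa)$. Choose

$$\mathbf D(\tau)=a(\tau)\mathbf I+\tau\mathbf T,\qquad\rho(\tau)=\omega-b\tau+\kappa\log\frac{1+\kappa}{a(\tau)}.$$

Then $\dot\rho=-b+\kappa/a<0$ and $\rho(1)=0$, so the flow is defined on $[0,1)$. Clearly $\mathbf D\succeq a\mathbf I$.

Initially $G_{kk}=1/\omega$ and $q_k=\mathrm{tr}\,\tilde{\mathbf C}_k/(1+\kappa)$. Before stopping, therefore,

$$G_{kk}\le1,\qquad q_k\ge\frac1{(1-\epsilon)(1+\kappa)\omega}\ge b.$$

The last step holds because (20) gives $b\,\omega(1+\kappa)\le e^{\epsilon/2}\le1/(1-\epsilon)$. Hence $\mathbf U_1=\sum_k(1-G_{kk})\tilde{\mathbf C}_k\succeq0$ and $\mathbf U_2\succeq(\kappa/a)\mathbf I$, as required.

If the flow never stops, then $\Gamma_k(\tilde{\mathbf H}_\tau,\mathbf D(\tau),\rho(\tau))\ge1$ for all $\tau<1$. Upper semicontinuity gives $\Gamma_k(\tilde{\mathbf H},\mathbf T+\kappa\mathbf I,0)\ge1$. Monotonicity in $\mathbf D$ and (19) yield $\Lambda_k\ge L_k$.

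*4) Part (b):* Choose

$$\rho(\tau)=a(\tau)=\frac{1-\tau}\omega+\tau\kappa,\qquad\mathbf D(\tau)=\tau\mathbf T+\Big(\int_\tau^1\Big(1-\frac\kappa{a(\tau')}\Big)d\tau'\Big)\mathbf I.$$

By (20), $1/\omega-\kappa\ge1-3\epsilon/16\ge29/32$. Thus $a\ge\kappa$, and $\mathbf D(0)=\alpha\mathbf I$ with

$$\alpha=1-\frac{\kappa\log(1/(\omega\kappa))}{1/\omega-\kappa}\ge1-\frac\epsilon4.$$

So $\mathbf D\succ0$ on $[0,1]$.

Initially $G_{kk}=\omega$ and $q_k=\mathrm{tr}\,\tilde{\mathbf C}_k/\alpha$. Before stopping, therefore,

$$G_{kk}\ge1,\qquad q_k\le\frac{\omega}{(1+\epsilon)\alpha}\le\frac1\omega-\kappa=-\dot\rho.$$

The second bound on $q_k$ holds because

$$(1+\epsilon)\Big(1-\frac\epsilon4\Big)\Big(1-\frac{3\epsilon}{16}\Big)\Big(1-\frac\epsilon8\Big)\ge(1+\epsilon)\Big(1-\frac{9\epsilon}{16}\Big)\ge1.$$

Hence $\mathbf U_2\preceq0$ and $\mathbf U_1=\sum_k(1-G_{kk})\tilde{\mathbf C}_k-(\kappa/a)\mathbf I\preceq-(\kappa/a)\mathbf I$, as required.

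If the flow does not stop, then at $\tau=1$,

$$\Gamma_k(\tilde{\mathbf H},\mathbf T,\kappa)\le1\quad\text{for all }k. \tag{24}$$

Monotonicity in $\rho$ and (19) yield $\Lambda_k\le L_k$. The stronger statement (24) will be used in Appendix D. ∎

## Appendix B
### Proofs of Lemma 1 and Theorem 2

*Proof of Lemma 1:* With $t_m=e^{x_m}$, equations (7) describe the critical points of

$$\Psi(\mathbf x)=\sum_m(\lambda_me^{x_m}-cN_mx_m)+\sum_k\log\sum_mg_{mk}e^{x_m}.$$

Writing $x^*=\max_mx_m$, we have

$$\Psi(\mathbf x)\ge e^{x^*}\min_m\lambda_m-(cM-K)x^*+\sum_mcN_m(x^*-x_m)-\text{const}.$$

So $\Psi$ is coercive. Its Hessian is symmetric, with nonpositive off-diagonal entries and positive row sums $\lambda_mt_m$. Such a matrix is positive definite and has a nonnegative inverse. Hence there is exactly one critical point, at which the Hessian equals $\mathbf J$. Smoothness follows from the implicit function theorem.

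Finally, suppose that $\max_\ell t'_\ell/t_\ell>1$, with the maximum attained at $m$. Then $\pi_{mk}(\mathbf t')\ge\pi_{mk}(\mathbf t)$ for all $k$, and $\lambda_mt'_m>\lambda_mt_m$. This violates the $m$-th inequality. ∎

*Proof of Theorem 2:* Fix $m$ and $k$. For $|\tau|\le1/2$, let $\boldsymbol\lambda(\tau)=\mathbf 1+\tau\mathbf e_m$ and

$$F(\tau)=\frac{\Lambda_k(\mathbf 1)}{\Lambda_k(\boldsymbol\lambda(\tau))},\qquad\bar F(\tau)=\frac{L_k^1(\mathbf 1)}{L_k^1(\boldsymbol\lambda(\tau))}.$$

We compare these functions and then their derivatives at zero.

*1) Derivatives:* Let $\mathcal F$ be the set of power series $1+\sum_{i\ge1}a_i\tau^i$ with real $|a_i|\le1$. It is compact in $C[-1/2,1/2]$, and its members are bounded by 2 and are 4-Lipschitz.

Let $\mathbf N$ be the orthogonal projection onto $\ker\mathbf H^{\mathsf H}$, and put $\mathbf b=\mathbf N\boldsymbol\Phi_m\mathbf x_k/\|\mathbf x_k\|$. The feasible set in (3) is $\mathbf x_k+\ker\mathbf H^{\mathsf H}$, and $\mathbf N\mathbf x_k=\mathbf 0$. Completing the square gives

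$$F(\tau)=1+\tau\vartheta_{mk}-\tau^2\,\mathbf b^{\mathsf H}(\mathbf I+\tau\mathbf N\boldsymbol\Phi_m\mathbf N)^{-1}\mathbf b. \tag{25}$$

Thus $F\in\mathcal F$ and $F'(0)=\vartheta_{mk}$.

Differentiating (7) at $\tau=0$, with $x_\ell=\log t_\ell$, gives $\mathbf J\dot{\mathbf x}=-t_m\mathbf e_m$. Hence $\bar F'(0)=-\sum_\ell\pi_{\ell k}\dot x_\ell=\bar\vartheta_{mk}$.

*2) Values:* By Lemma 1, $\mathbf t(\boldsymbol\lambda)\ge\mathbf t(\mathbf 1)/\max_\ell\lambda_\ell$. So the hypothesis of (11) holds at every $\boldsymbol\lambda(\tau)$ with $\eta/2$ in place of $\eta$. Put $\Delta=2\epsilon/\eta\le1/4$. Whenever (11) holds at both $0$ and $\tau$,

$$|F(\tau)/\bar F(\tau)-1|\le\frac{2\Delta}{1-\Delta}\le3\Delta. \tag{26}$$

We claim that $\bar F\in\mathcal F$. Replicate every antenna and every user $i$ times. This multiplies $\mathbf t$ by $i$ and leaves $\bar F$ and $\eta$ unchanged, while $\delta_\epsilon\to0$ as $i\to\infty$ for each fixed $\epsilon$. By (26), members of $\mathcal F$ approximate $\bar F$ arbitrarily well on any finite set. Compactness of $\mathcal F$ proves the claim.

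Return to the original system. Take a grid on $[-1/2,1/2]$ containing $0$ and the endpoints, with spacing at most $\Delta$ and at most $1/\Delta+3\le1/\epsilon$ points. With probability at least $1-B\delta_\epsilon/\epsilon$, (11) holds at all grid points for all $m$. Then $|F-\bar F|\le6\Delta$ on the grid. By the Lipschitz bound, $|F-\bar F|\le10\Delta$ on the whole interval, for all $m$ and $k$.

*3) Comparison:* Let $h$ be the Taylor polynomial of $F-\bar F$ of degree $d=\lceil\log_2(1/\Delta)\rceil$. The remainder is at most $2^{1-d}\le2\Delta$, so $|h|\le12\Delta$ on $[-1/2,1/2]$. Bernstein's inequality [19] states that $|h'(0)|\le2d\max_{[-1/2,1/2]}|h|$ for a real polynomial of degree at most $d$. Hence

$$|\vartheta_{mk}-\bar\vartheta_{mk}|\le24\Delta\log_2(2/\Delta),$$

which is (13). ∎

## Appendix C
### Proof of Theorem 3

We first establish the deterministic counterpart of (4).

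*Lemma 3:* If $K<cM$, then $\mathbf s\ge\mathbf 0$ belongs to $\bar{\mathcal S}^c$ if and only if $\sum_ks_k/L_k^c(\boldsymbol\lambda)\le\boldsymbol\lambda^{\mathsf T}\mathbf P$ for all $\boldsymbol\lambda>\mathbf 0$.

*Proof:* By the Cauchy-Schwarz inequality,

$$\Big(\sum_m\sqrt{cN_mg_{mk}w_{mk}}\Big)^2=\inf_{\mathbf t>\mathbf 0}\Big(\sum_mg_{mk}t_m\Big)\Big(\sum_m\frac{cN_mw_{mk}}{t_m}\Big). \tag{27}$$

So the left side is concave and homogeneous of degree one in $\mathbf w$. For given $\mathbf s$, the power limits for which (14) is solvable therefore form a closed, convex, upward closed set. By the separation argument used for (4), it suffices to show that the minimum of $\boldsymbol\lambda^{\mathsf T}\mathbf p$ subject to the first constraint in (14) equals $\sum_ks_k/L_k$.

Let $\mathbf t$ solve (7). Use it in (27), divide (14) by $L_k$ and sum over $k$:

$$\sum_k\frac{s_k}{L_k}\le\sum_mp_m\Big(\frac{cN_m}{t_m}-\sum_k\frac{g_{mk}}{L_k}\Big)=\boldsymbol\lambda^{\mathsf T}\mathbf p.$$

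To attain equality, let $\mathbf f=(s_k/L_k)_k$ and $\boldsymbol\psi=\mathbf J^{-1}\boldsymbol\Pi\mathbf f\ge\mathbf 0$. Set

$$p_m=t_m\psi_m,\qquad w_{mk}=\frac{g_{mk}t_m^2}{cN_mL_k^2}\Big(s_k+\sum_\ell g_{\ell k}p_\ell\Big).$$

Then

$$\sum_kw_{mk}=\frac{t_m}{cN_m}\big[\boldsymbol\Pi\mathbf f+\boldsymbol\Pi\boldsymbol\Pi^{\mathsf T}\boldsymbol\psi\big]_m=p_m,$$

and the first constraint in (14) holds with equality. Finally, $\boldsymbol\lambda^{\mathsf T}\mathbf p=\mathbf 1^{\mathsf T}\mathbf J\boldsymbol\psi=\mathbf 1^{\mathsf T}\mathbf f$. ∎

Let $n_0=\lceil B/\epsilon\rceil$. Let $\mathcal G$ be the set of price vectors for which the numbers $n_0\lambda_mP_m$ are positive integers with sum at most $n_0+B$. Then

$$|\mathcal G|=\binom{n_0+B}{B}\le(6/\epsilon)^B.$$

By homogeneity we need only consider prices with $\boldsymbol\lambda^{\mathsf T}\mathbf P=1$. Rounding such a $\boldsymbol\lambda$ upward gives $\boldsymbol\lambda'\in\mathcal G$ with $\boldsymbol\lambda'\ge\boldsymbol\lambda$ and $\boldsymbol\lambda'^{\mathsf T}\mathbf P\le1+\epsilon$.

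With the probability stated in the theorem, (10) holds on all of $\mathcal G$. If $\mathbf s\in\bar{\mathcal S}^{1-\epsilon}$, monotonicity and Lemma 3 give

$$\sum_k\frac{s_k}{\Lambda_k(\boldsymbol\lambda)}\le\sum_k\frac{s_k}{\Lambda_k(\boldsymbol\lambda')}\le\sum_k\frac{s_k}{L_k^{1-\epsilon}(\boldsymbol\lambda')}\le1+\epsilon.$$

By (4), $\mathbf s/(1+\epsilon)\in\mathcal S(\mathbf H)$. Conversely, if $\mathbf s\in\mathcal S(\mathbf H)$, then

$$\sum_k\frac{s_k}{L_k^{1+\epsilon}(\boldsymbol\lambda)}\le\sum_k\frac{s_k}{L_k^{1+\epsilon}(\boldsymbol\lambda')}\le\sum_k\frac{s_k}{\Lambda_k(\boldsymbol\lambda')}\le1+\epsilon.$$

By Lemma 3, $\mathbf s/(1+\epsilon)\in\bar{\mathcal S}^{1+\epsilon}$. ∎

## Appendix D
### Proof of Theorem 4

Fix $0<\epsilon\le1/2$. Constants may depend on $\epsilon$ and on the fixed parameters of the group model, but not on $N$ or on the policy.

*1) Achievability:* Let $\mathbf R\in\mathcal R(\mathbf p)$ be nonzero. Then some $u_k>0$, so (17) gives $\sum_k\mu_k<\gamma B$. Select any $K_k=\lfloor(1-\epsilon)\mu_kN\rfloor$ users of group $k$, independently of the fading. This is possible for large $N$, and the total is below $(1-\epsilon)M$.

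For these users take $w_{mj}=v_{mk}/K_k$. By (16), the SNRs $s_j=u_k/\mu_k$ satisfy (14) with $c=1-\epsilon$. By Theorem 3, the SNRs $s_j/(1+\epsilon)$ are feasible with probability tending to one. The throughput is thus at least $\frac{1-\epsilon}{1+\epsilon}\mathbf R-o(1)$. Time-sharing extends this to $\mathcal R^\star$, and compactness makes the approximation uniform.

*2) A bound for all user sets:* Write $\Lambda_j(\boldsymbol\lambda;S)$ and $L_j^c(\boldsymbol\lambda;S)$ for the gains when $S$ is the active set.

*Lemma 4:* Fix $\boldsymbol\lambda>\mathbf 0$. With probability tending to one, every set $S$ of at most $M$ users satisfies

$$\sum_{j\in S}\Bigg(\sqrt{\frac{\Lambda_j(\boldsymbol\lambda;S)}{L_j^{1+\epsilon}(\boldsymbol\lambda;S)}}-1\Bigg)_+^2\le C\log(An+1). \tag{28}$$

*Proof:* Fix a nonempty $S$ and put $L_j=L_j^{1+\epsilon}(\boldsymbol\lambda;S)$. Summing (7) over $m$ gives $\sum_m\lambda_mt_m\ge\epsilon M$. Hence $g_{mj}/(\lambda_mL_j)\le C_1/M$.

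Let $\mathbf Z$ be the matrix of i.i.d. $\mathcal{CN}(0,1)$ fading coefficients of $S$. Let $\mathbf W=\mathbf W(\mathbf Z)$ be obtained by multiplying each entry by the corresponding $\sqrt{g_{mj}/(\lambda_mL_j)}$. Let $\mathcal E$ be the closed set of $\mathbf Z$ for which

$$\min_{z_j=1}\{\|\mathbf W\mathbf z\|^2+\kappa\|\mathbf z\|^2\}\le1\quad\text{for all }j\in S.$$

This is the event (24). Since $r\ge\gamma N$, it has probability at least $1/2$ for large $N$, uniformly in $S$.

The Gaussian isoperimetric inequality [20] implies that, for a set of probability at least $1/2$, the Frobenius distance from $\mathbf Z$ to the set exceeds $d$ with probability at most $e^{-d^2}$. Take $d^2=2M\log(An+1)$. There are at most $(An+1)^M$ sets $S$. So, with probability tending to one, each of them has a matrix $\mathbf W_0=\mathbf W(\mathbf Z_0)$, with $\mathbf Z_0\in\mathcal E$, such that

$$\|\mathbf W-\mathbf W_0\|_F^2\le2C_1\log(An+1).$$

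Let $\mathbf G_0=(\mathbf W_0^{\mathsf H}\mathbf W_0+\kappa\mathbf I)^{-1}$ and $\mathbf z^{(j)}=\mathbf G_0\mathbf e_j/[\mathbf G_0]_{jj}$. These vectors are the minimizers in the definition of $\mathcal E$. Hence $[\mathbf G_0]_{jj}\ge1$ and $\|\mathbf W_0\mathbf z^{(j)}\|\le1$, and the matrix with columns $\mathbf z^{(j)}$ has operator norm at most $1/\kappa$. By (2),

$$\sqrt{\Lambda_j(\boldsymbol\lambda;S)/L_j}\le\|\mathbf W\mathbf z^{(j)}\|\le1+\|(\mathbf W-\mathbf W_0)\mathbf z^{(j)}\|.$$

The left side of (28) is therefore at most $\kappa^{-2}\|\mathbf W-\mathbf W_0\|_F^2$. ∎

*3) Converse:* Take any policy. We may discard users with $s_j=0$, after which $\mathbf H_S$ has full column rank and $|S|\le M$. Call $j\in S$ *bad* if

$$\Lambda_j(\boldsymbol\lambda;S)>(1+\epsilon)L_j^{1+\epsilon}(\boldsymbol\lambda;S)$$

for some $\boldsymbol\lambda$ in the finite set $\mathcal G$ of Appendix C, and *good* otherwise. By Lemma 4, the number $b$ of bad users is $O(\log(An+1))=o(N)$ with probability tending to one. Since $b\le M$ always, $\mathbb E\,b=o(N)$.

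Let $Y$ be the largest $\|\mathbf h_j\|^2$ among all $An$ users. A standard Gaussian $\mathbf z\in\mathbb C^M$ has $\mathbb E\,e^{\|\mathbf z\|^2/2}=2^M$, so

$$\mathbb E\,Y\le2\max_{m,k}g_{mk}\,\big(M\log2+\log(An)\big)=O(N).$$

Moreover, $\sum_js_j\le Y\sum_mP_m$ and $\log(1+s)\le\sqrt s$. By the Cauchy-Schwarz inequality, the expected total rate of the bad users is at most

$$\sqrt{\mathbb E\,b\cdot\mathbb E\,Y\cdot\textstyle\sum_mP_m}=o(N).$$

Put $s'_j=s_j/(1+\epsilon)^2$ for good users and $s'_j=0$ for bad users. By (4), the rounding argument of Appendix C and Lemma 3, the vector $\mathbf s'$ belongs to $\bar{\mathcal S}^{1+\epsilon}$ for the active set $S$. Let $w_{mj}$ and $\mathbf p$ be the corresponding variables in (14), and define

$$\mu_k=\frac{|S_k|}{(1+\epsilon)N},\qquad u_k=\frac{\sum_{j\in S_k}s'_j}{(1+\epsilon)N},\qquad v_{mk}=\sum_{j\in S_k}w_{mj}.$$

The function (27) is concave and homogeneous, hence superadditive. Summing (14) over $S_k$ therefore gives the middle constraint of (16). The last constraint holds with equality, and $\mu_k\le\nu$ for large $N$. By concavity of the logarithm,

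$$\frac1N\sum_{j\in S_k,\ j\text{ good}}\log(1+s_j)\le\frac{(1+\epsilon)^2}N\sum_{j\in S_k}\log(1+s'_j)\le(1+\epsilon)^3\mu_k\log\Big(1+\frac{u_k}{\mu_k}\Big).$$

In every channel realization, the rate vector of the good users thus lies in the compact convex set $(1+\epsilon)^3\mathcal R^\star$, and so does its expectation. Every point of $\mathcal R_N$ is consequently within $o(1)$ of this set, uniformly over policies. Letting $\epsilon\to0$ completes the proof. ∎
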